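\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random branched coverings and the Lyapunov spectrum of
moduli spaces of holomorphic differentials in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

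\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lyapunov exponents of holomorphic differentials}

Let $X$ be a compact Riemann surface of genus $g>1$ with a holomorphic
1-form that has $n=2g-2$ simple zeros. Charts in which the form equals
$dx+i\,dy$ make $X$ a flat surface with cone angle $4\pi$ at each zero.
These surfaces form the principal stratum, which is open and dense in the
moduli space of holomorphic differentials.

We scale $X$ to have area $g$ and write $\cH_g$ for the resulting space.
It carries the Masur--Veech probability measure \cite{Ma,Ve}, which is
invariant and ergodic under the Teichm\"uller flow
$$
X\mapsto X_t=\operatorname{diag}(e^t,e^{-t})\,X\,.
$$

\begin{definition}
The Hodge norm $\|v\|_t$ of $v\in H^1(X,\R)$ is the least $L^2(X_t)$-norm
of a closed form in the class $v$. Denote by
$\sigma_1\ge\dots\ge\sigma_{2g}$ the singular values of the identity map
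from $\|\cdot\|_0$ to $\|\cdot\|_T$. The \emph{Lyapunov exponents} of
$\cH_g$ are the almost sure limits
$$
\la_i=\lim_{T\to\infty}T^{-1}\log\sigma_i\,,\qquad i=1,\dots,g\,.
$$
\end{definition}

It is clear from the definition that $\sigma_1\le e^T$. The exponents
govern the deviation of ergodic averages for interval exchanges and for
straight line flows on flat surfaces \cite{Fo,Zo}.

\subsection{Volumes and the sum of the exponents}

Eskin and Okounkov \cite{EO} computed the volumes of the strata by
counting branched coverings of a torus. Lyapunov exponents were one of
their motivations. The volumes determine the Siegel--Veech constant
$c_{\rm area}$ \cite{EMZ}, and the formula of Eskin, Kontsevich and Zorich
\cite{EKZ} gives
$$
\la_1+\dots+\la_g=\frac{g-1}4+\frac{\pi^2}3\,c_{\rm area}(\cH_g)\,.
$$
Building on \cite{EO}, Chen, M\"oller and Zagier \cite{CMZ} proved that
$c_{\rm area}(\cH_g)\to\frac12$. Hence
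\begin{equation}\label{sum}
\la_1+\dots+\la_g=\frac g4+O(1)\,.
\end{equation}

\subsection{Individual exponents}

The problem of describing the exponents themselves in large genus goes
back to Kontsevich and Zorich \cite{KZ}. Forni \cite{Fo} proved that
$1=\la_1>\la_2$ and $\la_g>0$. Avila and Viana \cite{AV} proved that the
exponents are distinct.

It is convenient to record the spectrum by the \emph{Lyapunov polygon},
whose vertices are $(k,\la_1+\dots+\la_k)$. Eskin, Kontsevich, M\"oller
and Zorich \cite{EKMZ} proved a conjecture of Yu \cite{Yu} which bounds
this polygon from below by a Harder--Narasimhan polygon. They deduced that
every fixed exponent tends to $1$ on the hyperelliptic components. For
$\cH_g$, however, these results say little about how the sum \eqref{sum}
is shared. They would allow a quarter of the exponents to be close to $1$
and the rest to be close to $0$.

\subsection{Summary of results}

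We bound the whole polygon from above by an explicit parabola.

\begin{theorem}\label{main}
As $g\to\infty$, uniformly in $1\le k\le g$,
\begin{equation}\label{parab}
\la_1+\dots+\la_k\le\frac k2-\frac{k^2}{4g}+o(g)\,.
\end{equation}
\end{theorem}

The parabola is the polygon of $g$ numbers evenly spaced in $[0,\frac12]$.
The proof does not use \eqref{sum}. Comparison with \eqref{sum} shows that
\eqref{parab} is an equality for $k=g$, so the coefficient of $k^2/g$
cannot be improved. Since the two sides meet at $k=g$, the upper bound for
the large exponents is also a lower bound for the small ones.

\begin{corollary}\label{cor}
Uniformly in $j$, the sum of the $j$ smallest exponents is at least
$j^2/4g-o(g)$. For every fixed $0<x<1$,
\begin{equation}\label{band}
\frac{1-x}4-o(1)\le\la_{\lceil xg\rceil}\le\frac{2-x}4+o(1)\,.
\end{equation}
Every weak limit $\nu$ of the measures $\frac1g\sum\delta_{\la_i}$ is
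supported on $[0,\frac12]$, and for every continuous convex function $f$
$$
\int f\,d\nu\le2\int_0^{1/2}f(\la)\,d\la\,.
$$
Moreover, $\nu([0,\varepsilon])\le4\varepsilon$ and
$\nu([\frac12-\varepsilon,\frac12])\le4\varepsilon$ for all
$\varepsilon>0$.
\end{corollary}

In other words, in large genus the Lyapunov spectrum is dominated in the
convex order by the uniform distribution on $[0,\frac12]$. In particular,
the hyperbolicity proved by Forni in each genus is uniform in the genus,
apart from an arbitrarily small proportion of the exponents.

\subsection{Example}

Take $k=g/2$. Up to $o(g)$, the upper half of the spectrum contributes at
most $3g/16$ to \eqref{sum}, so the lower half contributes at least
$g/16$. In the limit the median exponent lies between $\frac18$ and
$\frac38$. Taking $f(\la)=(\la-\frac14)^2$, we find that the variance of
the spectrum is at most $\frac1{48}+o(1)$.

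\subsection{Connection with random coverings}

As in \cite{EO}, we replace the moduli space by simple branched coverings.
Here they are coverings of a large square with independent branch points,
a model studied by L\'evy \cite{Le}. The proof has three steps.

First, we bound the singular values of a sparse matrix $M$, which records
how long vertical segments cross short horizontal ones in a random
covering. We sweep the square from left to right and follow the
determinant of a quadratic form that contains a Sobolev norm of order
$-\beta$. Each branch point increases its logarithm by at most
$\beta^2T+O(\log T)$ on average (Sections \ref{s2} and \ref{s3}). To see
this, we give the height of the branch point an imaginary part and obtain
a superharmonic function. The constant $\beta^2$ produces the parabola.

Second, we transfer the bound to $\cH_g$ (Section \ref{s4}). This uses the
theorem of Bowen, Rafi and Vallejos \cite{BRV} on the local limit of
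$\cH_g$, which relies in turn on Aggarwal's asymptotics of the volumes
\cite{Ag}. It is the only recent result needed for Theorem \ref{main}.

Third, we compare $M$ with the Hodge norm (Section \ref{s5}).

Several ideas are borrowed. The Laplacian computation in Section \ref{s2}
is modelled on the formulas of Kontsevich \cite{KZ} and Forni \cite{Fo}.
The cyclic integrals there are evaluated by a device of Kac \cite{Ka}. The
sweep with a power law norm was suggested by 't~Hooft's light cone
treatment of two-dimensional gauge theory \cite{tH}. Passing determinants
through a local limit is familiar from the work of Lyons \cite{Ly}.

\subsection{Some open problems}

Theorem \ref{main} is an inequality and does not identify the limiting
distribution. Our proof discards the second square in \eqref{lap} below,
and we do not expect it to be negligible for $0<k/g<1$. It would be very
interesting to compute its average.

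Because of the error term, the theorem says nothing about a bounded number
of exponents, such as $\la_2$ or $\la_g$. We also treat only simple zeros.
Other strata would require an analog of Theorem \ref{t2} for longer
cycles.

\section{Adding one branch point}\label{s2}

\subsection{Statement of the estimate}

Fix $0<\beta<\frac12$. In this section $C$ denotes constants that depend
only on $\beta$. We work in the real space $L^2(\R)$ with norm
$\|\cdot\|$. Let $\Lambda$ be the Fourier multiplier $|\eta|$, and set
$$
\|u\|_{-\beta}=\|\Lambda^{-\beta}u\|\,.
$$
This is finite if $u\in L^2$ has compact support. Let $U_m$ be
multiplication by $\sgn(y-m)$. Up to sign, this is how a simple branch
point at height $m$ acts on the difference of its two sheets.

\begin{theorem}\label{t2}
Let $H\ge100$. Let $Q$ be a positive definite quadratic form on a
finite-dimensional real vector space, and let $c\mapsto u(c)\in L^2[0,H]$
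be a linear map such that
\begin{equation}\label{hyp}
Q(c)\ge\|u(c)\|^2+\|u(c)\|_{-\beta}^2\,.
\end{equation}
Put $Q_m=Q+\|U_mu\|_{-\beta}^2-\|u\|_{-\beta}^2$. Then
$$
\frac1H\int_0^H\log\frac{\det Q_m}{\det Q}\,dm
\le\beta^2\log H+C\log\log H\,.
$$
\end{theorem}

The constant does not depend on $Q$, on $u$, or on the dimension. The
proof will follow from three lemmas.

\subsection{A formula for the change of sign}

Let $J$ be the Hilbert transform, with multiplier $-i\sgn\eta$. For real
$\varphi\in L^2$, let $\tilde\varphi$ be the Hardy function in the upper
half-plane with boundary values $\varphi+iJ\varphi$. For $w=m+it$ with
$t>0$ we have
$\tilde\varphi(w)=\lan p_w,\varphi\ran+i\lan q_w,\varphi\ran$, where
$$
p_w(y)=\frac1\pi\,\frac t{(m-y)^2+t^2}\,,\qquad
q_w(y)=\frac1\pi\,\frac{m-y}{(m-y)^2+t^2}\,.
$$

\begin{definition}
For $\Im w\ge0$, define self-adjoint operators $\Gamma_w$ and $Y_w$ by
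$$
\lan\varphi,\Gamma_w\psi\ran
=\Im\int_w^{w+\infty}\tilde\varphi\,\tilde\psi\,d\zeta\,,\qquad
Y_w=-\gamma\,\Gamma_w\,,\qquad\gamma=\sin\pi\beta\,.
$$
\end{definition}

Let $P$ be multiplication by $\one_{y>m}$. The definition gives
$$
\Gamma_m=[P,J]=\tfrac12[U_m,J]\,,\qquad
\Gamma_{m+it}=e^{-t\Lambda}\,\Gamma_m\,e^{-t\Lambda}\,.
$$
Thus $\|Y_w\|\le\gamma<1$. Also, $Y_{m+it}$ tends strongly to $Y_m$ as
$t\to0$ and to $0$ as $t\to\infty$. For $t>0$ the function $\Gamma_w$ is
harmonic in $w$, and
\begin{equation}\label{der}
\partial_t\Gamma_w=q_w\otimes q_w-p_w\otimes p_w\,,\qquad
\partial_m\Gamma_w=-p_w\otimes q_w-q_w\otimes p_w\,.
\end{equation}

\begin{lemma}\label{l1}
If $u\in L^2$ has compact support and $\xi=\Lambda^{-\beta}u$, then
$$
\|U_mu\|_{-\beta}^2-\|u\|_{-\beta}^2=2\lan\xi,Y_m(1-Y_m)^{-1}\xi\ran\,.
$$
\end{lemma}

\begin{proof}
Put $\xi_+=\Lambda^{-\beta}Pu$ and $\xi_-=\Lambda^{-\beta}(1-P)u$, and
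consider the orthogonal operator
$V=\cos\frac{\pi\beta}2-\sin\frac{\pi\beta}2\,J$. Comparing multipliers,
$$
\Lambda^{-\beta}=V\,(i\eta)^{-\beta}=V^*(-i\eta)^{-\beta}\,.
$$
The multipliers $(\pm i\eta)^{-\beta}$ are the one-sided fractional
integrals, and they preserve support in $y>m$ and $y<m$ respectively.
Hence $\xi_\pm$ lies in the range of the orthogonal projection $P_\pm$,
where $P_+=VPV^*$ and $P_-=V^*(1-P)V$. We compute
$$
1-P_+-P_-=V^*PV-VPV^*=\gamma\,[J,P]=Y_m\,.
$$
Since $\|Y_m\|<1$, the ranges of $P_+$ and $P_-$ meet only in $0$.
Therefore $\xi_\pm=P_\pm(1-Y_m)^{-1}\xi$, and
$$
\|\xi_+\|^2+\|\xi_-\|^2=\lan\xi,(1-Y_m)^{-1}\xi\ran\,.
$$
The lemma now follows from
$\|\xi_+-\xi_-\|^2=2\|\xi_+\|^2+2\|\xi_-\|^2-\|\xi\|^2$.
\end{proof}

\subsection{A superharmonic function}

Let $A$ be the map $c\mapsto\Lambda^{-\beta}u(c)$, and set
$$
G=AQ^{-1}A^*\,,\qquad Z=2G-1\,.
$$
The operator $G$ has finite rank and satisfies
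\begin{equation}\label{Gsup}
\lan\xi,G\xi\ran=\sup_{Q(c)\le1}\lan\Lambda^{-\beta}u(c),\xi\ran^2\,.
\end{equation}
By \eqref{hyp} we have $0\le G\le1$ and $\|Z\|\le1$.

\begin{definition}
For $\Im w\ge0$, set
$$
F(w)=\log\det\left(1+2GY_w(1-Y_w)^{-1}\right).
$$
\end{definition}

The operator in parentheses equals $(1+ZY_w)(1-Y_w)^{-1}$. It stays
invertible when $\gamma$ is decreased to $0$, so its determinant is
positive. By Lemma \ref{l1},
$$
F(m)=\log\frac{\det Q_m}{\det Q}\,.
$$
Since $G$ has finite rank, $F(m+it)$ tends to $F(m)$ as $t\to0$ and to $0$
as $t\to\infty$.

Fix $w=m+it$ with $t>0$. For $x\ge0$ and $\tau=te^x$, put
$$
e_x=\sqrt\tau\,p_{m+i\tau}\,,\qquad f_x=\sqrt\tau\,q_{m+i\tau}\,.
$$
Integrating \eqref{der} in $t$, we get, in the weak sense,
\begin{equation}\label{rep}
\Gamma_w=\int_0^\infty(e_x\otimes e_x-f_x\otimes f_x)\,dx\,.
\end{equation}
We have $\lan e_x,f_{x'}\ran=0$ and
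$\lan e_x,e_{x'}\ran=\lan f_x,f_{x'}\ran=\phi(x-x')$, where
\begin{equation}\label{phi}
\phi(x)=\frac1{2\pi\cosh(x/2)}\,,\qquad
\int e^{i\omega x}\phi(x)\,dx=\frac1{\cosh\pi\omega}\,.
\end{equation}

\begin{lemma}\label{l2}
The function $F(m+it)+\beta^2\log t$ is superharmonic for $t>0$.
\end{lemma}

\begin{proof}
We drop the subscript $w$ and introduce the self-adjoint operators
$$
S=(1+ZY)^{-1}Z\,,\qquad R=(1-Y)^{-1}\,.
$$
The derivatives of $Y$ have finite rank, and
\begin{equation}\label{dF}
dF=\tr\left((S+R)\,dY\right),\qquad dS=-S\,dY\,S\,,\qquad dR=R\,dY\,R\,.
\end{equation}
For any real self-adjoint $B$, formula \eqref{der} gives
$$
\tr(B\,\partial_t\Gamma)^2+\tr(B\,\partial_m\Gamma)^2
=\left(\lan p,Bp\ran+\lan q,Bq\ran\right)^2,
$$
because the terms $\lan p,Bq\ran^2$ cancel. As $Y$ is harmonic, it follows
that
\begin{equation}\label{lap}
\Delta F=\gamma^2\left(\lan p,Rp\ran+\lan q,Rq\ran\right)^2
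-\gamma^2\left(\lan p,Sp\ran+\lan q,Sq\ran\right)^2.
\end{equation}

It remains to show that the first term is $\beta^2/t^2$. By \eqref{rep},
$$
\lan e_0,\Gamma^{k-1}e_0\ran
=\int_{x_2,\dots,x_k>0}\phi(x_1-x_2)\cdots\phi(x_k-x_1)\,dx_2\cdots dx_k\,,
\qquad x_1=0\,.
$$
The integrand is invariant under translations and cyclic shifts of the
$x_i$. The domain is the set where $x_1$ is the smallest of them. So the
integral is $1/k$ times the unrestricted one, that is,
$$
\lan e_0,\Gamma^{k-1}e_0\ran
=\frac1{2\pi k}\int_\R\frac{d\omega}{\cosh^k\pi\omega}\,.
$$
Replacing $e_0$ by $f_0$ multiplies this by $(-1)^{k-1}$. Summing the
geometric series for $R$, we obtain
$$
\gamma\,t\left(\lan p,Rp\ran+\lan q,Rq\ran\right)
=\frac1{2\pi}\int_\R
\log\frac{\cosh\pi\omega+\sin\pi\beta}{\cosh\pi\omega-\sin\pi\beta}\,d\omega\,.
$$
The right-hand side vanishes at $\beta=0$. Its derivative in $\beta$ is
$$
\int_\R\frac{\cos\pi\beta\,\cosh\pi\omega}
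{\sinh^2\pi\omega+\cos^2\pi\beta}\,d\omega=1\,,
$$
so it equals $\beta$. Hence
$\Delta F\le\beta^2/t^2=-\Delta(\beta^2\log t)$.
\end{proof}

\subsection{Small and large scales}

\begin{lemma}\label{l3}
For all $m\in\R$ and $t\ge1$,
$$
|F(m)-F(m+i)|\le C\,,\qquad|F(m+it)|\le C\left(1+\log^+(H/t)\right).
$$
\end{lemma}

\begin{proof}
Let $\xi$ be $\sqrt\tau\,p_{m+i\tau}$ or $\sqrt\tau\,q_{m+i\tau}$. Its
Fourier transform has modulus $\sqrt\tau\,e^{-\tau|\eta|}$. We estimate
$\|G\xi\|\le\lan\xi,G\xi\ran^{1/2}$ in three ways.

First, $\|G\xi\|\le\|\xi\|\le1$. Second, by \eqref{Gsup} and the $L^2$
term in \eqref{hyp},
$\|G\xi\|\le\|\Lambda^{-\beta}\xi\|=C\tau^\beta$.

Third, suppose $\tau\ge H$. The function $h=\Lambda^{-\beta}\xi$ satisfies
$|h|\le C\tau^{\beta-1/2}$ and $|h'|\le C\tau^{\beta-3/2}$. Let $\chi$ be
equal to $1$ on $[0,H]$, supported in $[-H,2H]$, and $1/H$-Lipschitz. Then
$\lan u,h\ran=\lan u,\chi h\ran$, and therefore
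$$
\|G\xi\|\le\|\Lambda^\beta(\chi h)\|
\le\|\chi h\|^{1-\beta}\,\|(\chi h)'\|^\beta\le C\,(H/\tau)^{1/2-\beta}\,.
$$

Put $\epsilon=\frac12\min(\beta,\frac12-\beta)$ and
$\rho(\tau)=\min(\tau^\epsilon,1,(H/\tau)^\epsilon)$. The three estimates
give
$$
\|Ge_x\|+\|Gf_x\|\le C\rho(te^x)\le Ce^{\epsilon x}\rho(t)\,.
$$
By \eqref{rep}, for $k\ge1$ we have
$\Gamma^ke_0=\int_0^\infty\mu_k(x)\,e_x\,dx$ with
$0\le\mu_k\le\phi^{*k}$, and the same holds for $f_0$ up to sign. By
\eqref{phi},
$\int e^{\epsilon x}\phi^{*k}\,dx=(\cos\pi\epsilon)^{-k}$. Since
$\gamma<\cos\pi\epsilon$, we can sum over $k$ and get
$$
\|GRe_0\|+\|GRf_0\|\le C\rho(t)\,.
$$
Finally, $S+R=2(1+ZY)^{-1}GR$. So \eqref{der} and \eqref{dF} give
$|\partial_tF|\le C\rho(t)/t$. Integrate this over $(0,1)$ and over
$(t,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $t_1=H/\log H$. On the half-plane $t\ge1$, the function in Lemma
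\ref{l2} is superharmonic and bounded below. It therefore dominates the
Poisson integral of its boundary values. For every $m_0\in\R$ this gives
\begin{align*}
\int_\R p_{m_0+i(t_1-1)}(m)\,F(m+i)\,dm
&\le F(m_0+it_1)+\beta^2\log t_1\\
&\le\beta^2\log H+C\log\log H\,.
\end{align*}
Average over $m_0\in[0,H]$. The averaged Poisson kernel differs from
$\one_{[0,H]}/H$ in $L^1$ by $O(\log\log H/\log H)$, while
$|F(m+i)|\le C\log H$. Thus the mean of $F(m+i)$ over $[0,H]$ is at most
$\beta^2\log H+C\log\log H$. By Lemma \ref{l3}, the same is true of $F(m)$.
\end{proof}

\section{Crossing matrices of random coverings}\label{s3}

\subsection{The crossing matrix}

Fix parameters $K\ge2$, $N\ge1$ and $T\ge\log K$. Consider a flat surface
with simple zeros. Four vertical segments of length $1$ issue from each
zero. We call them \emph{spikes} and call their free ends \emph{tips}. For
a tip $a$, let $h_a$ be the horizontal segment that runs to the right from
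$a$ until it meets a spike or reaches length $K$.

A rectangle is \emph{empty} if its sides are horizontal and vertical and
it is immersed with no zeros in its interior. A saddle connection $e$ is
\emph{tall} if it is the diagonal of an empty rectangle of width at most
$Ke^{-T}$ and height at most $Ke^T$. Let $v_e$ be the right side of that
rectangle. Crossings with $v_e$ are always counted after pushing $v_e$
slightly into the rectangle.

\begin{definition}\label{dM}
The \emph{crossing matrix} $M$ has one column for each tip. It has one row
for each tall saddle connection $e$ such that
\begin{itemize}
\item[(a)] at most $N$ tall saddle connections have the same right
endpoint as $e$;
\item[(b)] at most $8N$ crossings of $v_e$ with the segments $h_a$ lie
within distance $1$ of the ends of $v_e$.
\end{itemize}
The entry $M_{e,a}$ is the number of crossings of $v_e$ with $h_a$.
\end{definition}

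There are four columns and at most $N$ rows per zero. Fix $0<s<\frac12$
and put
$$
\beta=\tfrac12-s\,,\qquad\kappa=e^{-2sT}\,,\qquad
\Phi(M)=\sum_j\min\left(2T,\ \log(1+\kappa\,\sigma_j(M)^2)\right),
$$
where $\sigma_j(M)$ are the singular values of $M$. They interlace with
those of a submatrix. So deleting a row or a column does not increase
$\Phi$, and decreases it by at most $2T$.

\subsection{Random coverings of a square}

\begin{definition}
Let $\Sigma_{d,L}$ be the following $d$-fold covering of the square
$[0,L]^2$. The branch points form a Poisson process of intensity $2d$. The
square is cut vertically upward from each branch point. The $d$ sheets are
glued along the cuts by independent uniformly random transpositions.
\end{definition}

The expected number of zeros is $2dL^2$. The branch points that move a
given sheet have intensity $2d\cdot2/d=4$. In defining $M$ for
$\Sigma_{d,L}$, we stop all segments at the boundary and omit the tips and
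rectangles that do not fit.

\begin{proposition}\label{p3}
Let $T\ge10$ and $H=Te^T$, and let $L$ be a multiple of $H$. Then
$$
\E\,\Phi(M(\Sigma_{d,L}))\le2dL^2\left(\beta^2T+C\log T\right),
$$
where $C$ depends only on $\beta$, $K$ and $N$.
\end{proposition}

\begin{proof}
\emph{Cutting into strips.} Divide the square into horizontal strips of
height $H$. Delete the row $e$ unless $v_e$ lies over a single strip and
avoids the top unit of its height. The right endpoint of a deleted row is
within $Ke^T+1$ of the boundary of a strip. The expected number of deleted
rows is therefore at most $CdL^2/T$, and deleting them lowers $\E\,\Phi$
by at most $CdL^2$.

The remaining matrix is block diagonal, with one block $M'$ for each
strip. Measure heights from the bottom of a given strip. Its block
involves only tips with heights $y_a\in[0,H-1]$. It suffices to prove that
\begin{equation}\label{block}
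\E\log\det(1+\kappa M'^*M')\le2dLH\left(\beta^2T+C\log T\right).
\end{equation}

\emph{The quadratic form.} Move a vertical line across the square from
left to right. Attach a real variable $c_a$ to each tip of the block that
the line has passed. Let $\varepsilon_1,\dots,\varepsilon_d$ be the basis
of $\R^d$ indexed by the sheets. Set
$$
u(c)=\sum_ac_a\,\one_{[y_a,y_a+1]}\otimes\varepsilon_{j(a)}
\in L^2[0,H]\otimes\R^d\,.
$$
Here the sum is over the segments $h_a$ that meet the line, and $j(a)$ is
the sheet on which $h_a$ meets it. We follow the determinant of
$$
Q(c)=|c|^2+\kappa\sum_e(M'c)_e^2+\|u(c)\|^2+\|u(c)\|_{-\beta}^2\,,
$$
where $e$ runs over the rows whose right endpoint has been passed. All
these data, including conditions (a) and (b), are determined by the part
of the covering to the left of the line. At the start $\log\det Q=0$. At
the end $Q\ge1+\kappa M'^*M'$.

Two kinds of modification increase $\log\det Q$ by at most $C$.
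\begin{itemize}
\item[(i)] Adding $\ell^2$ to $Q$, where $\ell$ is a linear form with
$\ell^2\le CQ$.
\item[(ii)] Adding $\pm c_a\one_I\otimes\varepsilon_j$ to $u$, where $I$
is an interval of length at most $1$.
\end{itemize}
The first claim is clear. In the second case, the new form is at most $CQ$
and agrees with $Q$ on the hyperplane $c_a=0$. The ratio of the
determinants is then the ratio of the minima of the two forms on $c_a=1$.

When a segment $h_a$ begins, we add $c_a^2$ to $Q$, which does not change
the determinant, and then make one modification (ii). When it ends, we
make another. A branch point below the strip permutes the components of
$u$, which does not change $Q$. A branch point above the strip does not
act on $u$.

\emph{Passing a branch point in the strip.} Let $m$ be its height and
$(j\,k)$ its transposition. Before dealing with the segments that begin or
end at this moment, we perform three operations in order.

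First, we interchange the components $j$ and $k$ of $u$ at all heights
$y>m$. This preserves $\|u\|$. It applies $-U_m$ to the component of $u$
along $(\varepsilon_j-\varepsilon_k)/\sqrt2$ and fixes the orthogonal
components. Given the transposition and everything to the left, $m$ is
uniform on $[0,H]$. By Theorem \ref{t2}, the conditional expectation of
the increase of $\log\det Q$ is at most
$$
\beta^2\log H+C\log\log H\le\beta^2T+C\log T\,.
$$

Second, we add the at most $N$ rows $e$ that end at this branch point. Let
$[y_0,y_1]$ be the range of heights of $v_e$, and put $I=[y_0+1,y_1]$,
which may be empty. This interval lies on one side of $m$. So for a
suitable sheet $l$,
$$
(M'c)_e=\lan u,\one_I\otimes\varepsilon_l\ran+\sum_a\delta_ac_a\,,
\qquad|\delta_a|\le1\,.
$$
The last sum involves only crossings within distance $1$ of the ends of
$v_e$, so it has at most $8N$ terms. By scaling,
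$$
\|\Lambda^\beta\one_I\|^2=C|I|^{1-2\beta}\le C\kappa^{-1}\,,
$$
where the constant is finite because $\beta<\frac12$. Hence
$\kappa(M'c)_e^2\le CQ$, and each new row is a modification (i).

Third, the first operation has split those intervals $[y_a,y_a+1]$ on
sheets $j$ and $k$ that contain $m$. We move the upper part of each back
to the sheet of $h_a$, using two modifications (ii). A segment $h_a$ has
length at most $K$, and the branch points that split its interval arrive
at rate $4$. So each tip causes at most $4K$ such repairs on average.

The strip contains $2dLH$ branch points and at most $8dLH$ tips on
average. Adding up all the increments gives \eqref{block}.
\end{proof}

\section{Passing to large genus}\label{s4}

\subsection{The Poisson plane}

The \emph{Poisson plane} $\cP$ is a random simply connected flat surface
with a base point, constructed in \cite{BRV} as follows. Take a plane with
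origin $o$ and a Poisson process of intensity $4$ in it. Slit the plane
along the ray that leads radially outward from each point of the process.
To each slit, glue crosswise a new plane that is slit along a parallel ray
from its origin. Repeat the construction independently in each new plane,
and so on.

We say that pointed flat surfaces \emph{converge locally} if the balls of
every fixed radius about the base points converge in distribution, as flat
surfaces with their zeros.

\begin{theorem}[\cite{BRV}]\label{brv}
Let $X\in\cH_g$ be Masur--Veech random, with a base point uniformly
distributed with respect to area. As $g\to\infty$, it converges locally to
$\cP$.
\end{theorem}

The coverings $\Sigma_{d,L}$, with a uniform base point, have the same
local limit as $d,L\to\infty$. This is proved in the Appendix.

\subsection{Averages over zeros}

Let $\psi$ be a bounded function of a surface with a marked zero $z$. We
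call it \emph{local} if it depends only on a ball of fixed radius about
$z$ and is almost surely continuous at every zero of $\cP$.

\begin{lemma}\label{palm}
For a local function $\psi$, the limits
$$
\lim_{g\to\infty}\frac1n\,\E\sum_{z\in X}\psi(z)\qquad\text{and}\qquad
\lim_{d,L\to\infty}\frac1{2dL^2}\,\E\sum_{z\in\Sigma_{d,L}}\psi(z)
$$
exist and are equal.
\end{lemma}

\begin{proof}
We may assume $0\le\psi\le1$. For a point $o$, let $\Psi_\psi(o)$ be the
sum of $\psi(z)$ over all straight segments of length less than $1$ from
$o$ to a zero $z$. A cone of angle $4\pi$ and radius $1$ has area $2\pi$,
so
$$
\int_X\Psi_\psi=2\pi\sum_z\psi(z)\,.
$$
The same holds on $\Sigma_{d,L}$, apart from a vanishing proportion of
zeros near the boundary.

Take $o$ uniform. In both models $\E\,\Psi_1(o)\to4\pi$, which is also the
value of $\E\,\Psi_1(o)$ in $\cP$. Fatou's lemma, applied to $\psi$ and to
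$1-\psi$, now shows that $\E\,\Psi_\psi(o)$ converges to its value in
$\cP$.
\end{proof}

\begin{proposition}\label{p4}
For $X\in\cH_g$ and fixed $T\ge\max(10,\log K)$,
$$
\limsup_{g\to\infty}\frac1n\,\E\,\Phi(M(X))\le\beta^2T+C\log T\,,
$$
where $C$ depends only on $\beta$, $K$ and $N$.
\end{proposition}

\begin{proof}
Let $M_B$ be obtained from $M$ by deleting the rows and columns whose sums
exceed $B$. Then $\|M_B\|\le B$. The trace of each power of $M_B^*M_B$ is
a sum over the zeros of a local function. Indeed, it counts chains of
crossings of bounded size, and the coincidences at which such a count
jumps have probability zero in $\cP$.

By polynomial approximation on $[0,B^2]$ and Lemma \ref{palm}, the mean of
$\Phi(M_B)$ per zero has the same limit in both models. Since
$\Phi(M_B)\le\Phi(M)$, Proposition \ref{p3} bounds this limit by
$\beta^2T+C\log T$.

The number of deleted rows and columns is also a sum of a local function.
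All row and column sums are finite in $\cP$, so its limiting mean per zero
tends to $0$ as $B\to\infty$. Each deletion changes $\Phi$ by at most
$2T$. Letting $B\to\infty$ concludes the proof.
\end{proof}

\section{The Hodge norm and the crossing matrix}\label{s5}

\subsection{Good zeros}

We discard a null set of surfaces $X\in\cH_g$. We may then assume that no
horizontal segment joins two points that are zeros or tips, and that there
are no vertical saddle connections. In particular, the horizontal flow is
minimal.

Let $\cT$ be the $L^\infty$ Delaunay triangulation of $X_T$, which exists
for almost every $X$; see \cite{Gu}. Its vertices are the zeros and its
triangles are inscribed in empty squares. Hence each of its edges is the
diagonal of an empty rectangle.

\begin{definition}
A triangle of $\cT$ is \emph{fat} if, measured in $X_T$, its width and
height are at most $K_0$ and its area is at least $1/K_0$. A zero is
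\emph{regular} if all triangles at it are fat.

A zero $z$ of a surface is \emph{good} if
\begin{itemize}
\item[(1)] none of the eight rectangles of width $K$ and height $1$ with a
corner at $z$ is empty;
\item[(2)] in the universal cover, the ball of radius $6K$ about $z$
contains at most $N$ zeros, and their mutual distances are at least $1/N$.
\end{itemize}
\end{definition}

At a typical zero of $\Sigma_{d,L}$, a given rectangle of area $A$ with a
corner at that zero is empty with probability $e^{-4A}$. To see this, use
cuts that are radial from the zero, as in the Appendix. A large Delaunay
triangle at $z$ forces a large empty square with a corner at $z$. Also,
balls in $\cP$ contain finitely many zeros. Lemma \ref{palm} therefore
gives the following two facts in the limit $g\to\infty$.
\begin{itemize}
\item The expected proportion of irregular zeros is arbitrarily small if
$K_0$ is large.
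\item The expected proportion of zeros that are not good is arbitrarily
small if $K$, and then $N$, are large.
\end{itemize}
These choices do not depend on $T$, because $X_T$ and $X$ have the same
distribution.

We need two properties of good zeros. First, the horizontal rays from a
good zero and from its tips, in both directions, meet a spike within
distance $K$. Indeed, slide a vertical unit side across one of the
rectangles in (1) until it meets a zero. The spikes of that zero cross
both horizontal sides of the rectangle.

Second, let $\theta$ be a harmonic form on $X$. Let $\cE(z)$ be the
integral of $|\theta|^2$ over the ball of radius $3K$ about $z$ in the
universal cover. If $z$ is good and $\alpha$ is a path that lifts to the
ball of radius $2K$ about $z$, then
\begin{equation}\label{en}
\Big|\int_\alpha\theta\Big|^2\le C\,\cE(z)\,,\qquad\text{and}\qquad
\sum_{z\text{ good}}\cE(z)\le N\,\|\theta\|_0^2\,,
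\end{equation}
where $C=C(K,N)$.

For the first inequality, join $z$ to each end of $\alpha$ by a geodesic.
By (2), these geodesics are covered by the concentric halves of $O(KN)$
flat or conical discs. Each disc is conformally round, so the oscillation
of a harmonic function on its half is bounded by the $L^2$ norm of the
gradient on the whole disc. The second inequality holds because, by (2),
any point of the universal cover is within $3K$ of at most $N$ good zeros.

\subsection{Comparison of singular values}

\begin{proposition}\label{p5}
For every $\varepsilon>0$ there exist $K$, $N$ and $C$ with the following
property. For every $T\ge\log K$ and all sufficiently large $g$,
$$
\E\sum_{i=1}^{2g}\log^+(\kappa\,\sigma_i^2)
\le\E\,\Phi(M(X))+(2\varepsilon T+C)\,n\,.
$$
\end{proposition}

\begin{proof}
\emph{Admissible edges.} Call an edge of $\cT$ \emph{admissible} if both
adjacent triangles are fat and both endpoints are good in $X$ and in
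$X_T$.

A triangle that is not fat has no regular vertex. Comparing the angle sum
$\pi$ of a triangle with the angle $4\pi$ at a zero, we see that there are
at most four such triangles per irregular zero. The angles of a fat
triangle are at least $K_0^{-3}$, so at most $4\pi K_0^3$ fat triangles
meet at any zero.

Let $r$ be the number of edges that are not admissible, plus the number of
tips of zeros that are not good in $X$. By the preceding remarks we can
choose $K_0$, then $K\ge\max(2,K_0)$, then $N$, so that for every $T$
$$
\E\,r\le\varepsilon n\qquad\text{for all large }g\,.
$$
From now on, constants depend only on $K_0$, $K$ and $N$.

Every admissible edge $e$ is a row of $M$. It is clearly tall. Condition
(a) follows from (2) in $X_T$. For (b), note that the rectangle of $e$ has
width at most $1$ in $X$. So a segment $h_a$ that crosses $v_e$ near one
of its ends comes from a zero within $K+3$ of an endpoint of $e$. By (2)
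in $X$, there are at most $8N$ such segments in the universal cover, and
each crosses $v_e$ at most once.

\emph{A piecewise primitive.} Represent the classes in $H^1(X,\R)$ by
harmonic forms $\theta$ on $X$. From a point $p\in X$, move horizontally
to the left until the first spike, and then along this spike to its zero.
Let $f(p)$ be the integral of $\theta$ along this path, taken from the
zero to $p$.

Away from the spikes, $df=\theta$ unless the leftward ray ends at a tip.
In particular, $f$ does not jump when the ray ends at a zero, since the
paths on both sides start from that zero. Thus $f$ can jump only across
the spikes and across the segments that run to the right from a tip $a$ to
the next spike.

The jump across such a segment is constant. Up to sign, it is the integral
of $\theta$ along the following path: from the zero of $a$ to $a$, then
left to the next spike, then along that spike to its zero. Let
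$c_a=c_a(\theta)$ be the decrease of $f$ when the segment is crossed
upward. If $a$ belongs to a good zero $z$, then the segment is $h_a$, the
path has length at most $K+2$, and $c_a^2\le C\cE(z)$ by \eqref{en}.

Let $W$ be the space of harmonic forms $\theta$ such that
$\int_e\theta=0$ for all edges that are not admissible, and
$c_a(\theta)=0$ for all tips of zeros that are not good in $X$. The
codimension of $W$ is at most $r$. By \eqref{en},
\begin{equation}\label{cb}
|c(\theta)|^2\le C\|\theta\|_0^2\,,\qquad\theta\in W\,.
\end{equation}

\emph{Periods of the edges.} Let $\theta\in W$, and let $e$ be an
admissible edge with left endpoint $z'$ and right endpoint $z$. Deform $e$
inside its rectangle into a horizontal segment from $z'$ followed by
$v_e$. The integral of $\theta$ along $v_e$ is the difference of the
limiting values of $f$ at its ends, corrected by the jumps of $f$. Hence
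$$
\int_e\theta=\pm(Mc)_e+b_e\,,
$$
where $b_e$ consists of these two values of $f$ and the integral along the
horizontal segment.

The horizontal segment has length at most $1$, so its integral and the
value of $f$ at its end are integrals along paths within distance $2$ of
$z'$. The other value of $f$ is an integral along a path within $K+1$ of
$z$, because $z$ is good. So $b_e^2\le C(\cE(z)+\cE(z'))$. Each zero meets
a bounded number of admissible edges, and therefore
$\sum b_e^2\le C\|\theta\|_0^2$.

Consider the closed form that is constant on each triangle of $\cT$ and
has the same edge periods as $\theta$. It is cohomologous to $\theta$ and
vanishes on the triangles that are not fat. On a fat triangle its energy
in $X_T$ is at most $C$ times the sum of the squares of the three periods.
Consequently,
\begin{equation}\label{Tb}
\|\theta\|_T^2\le C\,|Mc(\theta)|^2+C\,\|\theta\|_0^2\,,\qquad\theta\in W\,.
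\end{equation}

By \eqref{cb}, \eqref{Tb} and the minimax principle,
$$
\sigma_{r+j}^2\le C\left(1+\sigma_j(M)^2\right),\qquad j\ge1\,.
$$
We also have $\sigma_i\le e^T$ and $\kappa\le1$. Therefore
$$
\sum_i\log^+(\kappa\,\sigma_i^2)\le2Tr+\Phi(M)+Cn\,,
$$
and it remains to take expectations.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The norm of the $k$-th exterior power of the cocycle is submultiplicative.
So for every $T>0$ and every $k$,
$$
\la_1+\dots+\la_k\le T^{-1}\,\E\log(\sigma_1\cdots\sigma_k)\,.
$$
Fix $0<s<\frac12$ and let $k$ be the number of exponents greater than $s$.
We get
$$
\sum_{i=1}^g(\la_i-s)_+\le\frac1{2T}\,\E\sum_i\log^+(\kappa\,\sigma_i^2)\,.
$$
Since $n/2g\to1$, Propositions \ref{p4} and \ref{p5} give
$$
\limsup_{g\to\infty}\frac1g\sum_{i=1}^g(\la_i-s)_+
\le\beta^2+2\varepsilon+C\,\frac{\log T}T\,,
$$
where $C$ depends only on $s$ and $\varepsilon$. Let $T\to\infty$ and then
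$\varepsilon\to0$. We conclude that
\begin{equation}\label{tau}
\frac1g\sum_{i=1}^g(\la_i-s)_+\le\left(\tfrac12-s\right)^2+o(1)\,.
\end{equation}
Both sides are $1$-Lipschitz in $s$, so \eqref{tau} holds uniformly on the
closed interval $0\le s\le\frac12$. For any $k$ we have
$$
\la_1+\dots+\la_k\le ks+\sum_{i=1}^g(\la_i-s)_+\,.
$$
The choice $s=\frac12-\frac k{2g}$ gives \eqref{parab}. This proves
Theorem \ref{main}.

We turn to the corollary. Subtracting \eqref{parab} with $k=g-j$ from
\eqref{sum} gives the bound for the $j$ smallest exponents. An exponent is
at most the mean of those before it and at least the mean of those after
it, which gives \eqref{band}.

Let $\nu$ be a weak limit. By \eqref{tau} with $s=\frac12$, it is
supported on $[0,\frac12]$. By \eqref{sum}, its mean is $\frac14$. Hence
for $0\le s\le\frac12$,
$$
\int(\la-s)_+\,d\nu\le\left(\tfrac12-s\right)^2,\qquad
\int(s-\la)_+\,d\nu\le s^2\,.
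$$
The right-hand sides are the corresponding integrals for the uniform
distribution on $[0,\frac12]$. A continuous convex function is a uniform
limit of affine functions plus positive combinations of the functions
$(\la-s)_+$. This gives the convex order. The last two bounds are trivial
for $\varepsilon\ge\frac14$. Otherwise they follow by taking
$s=2\varepsilon$ in the second inequality and $s=\frac12-2\varepsilon$ in
the first. \qed

\appendix

\section{Random coverings of large degree}

We show that $\Sigma_{d,L}$, with a uniform base point, converges locally
to $\cP$ as $d,L\to\infty$.

\subsection{Changing the cuts}

Condition on the positions of the branch points. A change from one system
of disjoint cuts to another acts on the tuple of transpositions by Hurwitz
moves. These are bijections of the set of all tuples. So the
transpositions are independent and uniform for every system of cuts.

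Let $D$ be a disc in the square. We can choose the cuts from the points
outside $D$ so that they avoid $D$. The part of $\Sigma_{d,L}$ over $D$ is
therefore again given by a Poisson process of intensity $2d$ and
independent uniform transpositions. We may take its cuts to be radial from
any chosen point of $D$.

\subsection{The tree of sheets}

Fix $R$. With probability tending to $1$, the disc $D$ of radius $2R$
about the projection of the base point lies in the square. The ball of
radius $R$ about the base point lies over $D$.

Form the graph whose vertices are the sheets over $D$ and whose edges are
the branch points. The branch points that move a given sheet form a
Poisson process of intensity $4$, and each leads to a uniformly random
other sheet. Explore this graph from the base sheet to any fixed depth.
The probability of reaching some sheet twice tends to $0$ as
$d\to\infty$.

The covering thus converges, on compact subsets, to a pointed covering
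$\Sigma_\infty$ of $D$ whose sheets form a tree. Each sheet carries an
independent Poisson process of intensity $4$ of new branch points, and
each of these leads to a new sheet. This description holds for a base
point over any point of $D$ and for cuts that are radial from any point of
$D$. The distribution of the limit does not depend on the choice of cuts,
since this is true for every finite $d$.

\subsection{Identification of the limit}

Take the cuts radial from the base point. Then $\Sigma_\infty$ consists of
the base sheet, slit radially outward from the points $x$ of a Poisson
process, with a subtree of sheets glued crosswise along each slit. These
subtrees are independent. The one attached at $x$ is a copy of
$\Sigma_\infty$ with its base point over $x$.

Now describe that copy using cuts that are radial from $x$, and repeat.
This is the recursion that defines $\cP$, restricted to $D$. Hence the
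broken geodesics of length at most $R$ from the base point, together with
the zeros on them, have the same distribution in $\Sigma_\infty$ and in
$\cP$. In $\cP$ they fill a compact ball. So the balls of radius $R$ have
the same distribution, and the convergence on compact subsets proves the
claim.

\end{document}
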